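\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\row}{row}
\newcommand{\disc}{\left|I(P,\cL)-q^{-d}|P|\,|\cL|\right|}

\title{A short proof of a sharp point--flat incidence bound\\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lund and Zhang recently bounded the incidence discrepancy between a set of points and a family $\cL$ of $n$-flats in $\PG(n+d,q)$, with an exponent that is piecewise linear in $\log_q|\cL|$. We give a self-contained proof of their theorem in about two pages. It rests on one inequality for sets of matrices, which follows from orthogonality of characters and a union bound. The argument yields a two-term estimate that is never weaker than their theorem, is stronger in parts of their exceptional regime, and matches their constructions in all dimensions.
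\end{abstract}

\section{Introduction}

This paper gives a short proof of the point--flat incidence theorem of Lund and Zhang \cite[Theorem~5]{LZ}. We deduce it from a stronger bound that is also easier to state.

Fix integers $n,d\geq1$, and let $q$ be a prime power. The notation $f\ll g$ means that $f\leq Cg$ for a constant $C$ depending only on the dimensions, and $f\asymp g$ means that $f\ll g\ll f$. Throughout, $P$ is a set of points and $\cL$ is a set of $n$-flats in $\PG(n+d,q)$, and $I(P,\cL)$ counts the pairs $(x,\ell)\in P\times\cL$ with $x\in\ell$.

The starting point of the subject is the following estimate.

\begin{theorem}[Haemers]\label{thm:haemers}
For all $P$ and $\cL$,
\[
 \disc\ll q^{nd/2}|P|^{1/2}|\cL|^{1/2}.
\]
\end{theorem}

Haemers \cite{Hae} proved a version for block designs, which gives the constant $1+o(1)$; see also Vinh \cite{Vinh} and Lund and Saraf \cite{LS}. Kong and Tamo \cite{KT} found a better estimate for small families of affine flats. Its projective form \cite[Theorem~2]{LZ} is the case $i=0$ of our next theorem. As in \cite{LZ}, put
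\[
 \nu=\min\{n,d-1\},\qquad \delta=\max\{n+1,d\},\qquad \rho=n-\nu.
\]
The numbers $\nu+1\leq\delta$ are $n+1$ and $d$ in some order, and $\rho+\nu\delta=nd$.

\begin{theorem}[Two-term bound]\label{thm:two-term}
For all $P$ and $\cL$, and every integer $0\leq i\leq\nu$,
\[
 \disc\ll
 q^{(i\delta+n-i)/2}|P|^{1/2}|\cL|^{1/2}+q^{(n-i-1)/2}|P|^{1/2}|\cL|.
\]
\end{theorem}

Lund and Zhang obtained this estimate for $q^{i\delta}\leq|\cL|\leq q^{(i+1)\delta}$ under the extra hypothesis $i\leq\delta-\nu$ \cite[Corollaries~3 and~4]{LZ}. Their general theorem has a more complicated exponent $F_{\nu,\delta}$, which we now recall.

For $\nu=0$, let $F_{0,\delta}(m)=m$. For $\nu\geq1$, let $r=2\nu-\delta$ and $b_\nu=0$, and let
\[
 b_j=(\nu-j)\delta+\max_{u\in\{0,1,\ldots,j+1\}}u(r-j+1-u)
 \qquad(0\leq j<\nu).
\]
For $1\leq j\leq\nu$, let $w_j=2$ if $r\geq3j$, and $w_j=1$ otherwise. Consider the points
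\[
 A_j=(b_j,\,2b_j+j)\quad(0\leq j\leq\nu),\qquad
 B_j=\bigl(b_j+w_j,\,2(b_j+w_j)+j-1\bigr)\quad(1\leq j\leq\nu).
\]
Over $[0,b_0]$, the graph of $F_{\nu,\delta}$ is the polygonal path $A_\nu B_\nu A_{\nu-1}\cdots A_1B_1A_0$. It continues from $A_0$ with slope $1$ until $m=b_0+\max\{0,\delta-2\nu\}$, and with slope $3/2$ from then on.

\begin{theorem}[Main theorem of \cite{LZ}]\label{thm:main}
For all $P$ and all nonempty $\cL$, with $|\cL|=q^m$,
\[
 \disc\ll|P|^{1/2}q^{\Omega_{n,d}(m)/2},
 \qquad
 \Omega_{n,d}(m)=\min\{m+nd,\ \rho+F_{\nu,\delta}(m)\}.
\]
\end{theorem}

Theorems~\ref{thm:haemers} and~\ref{thm:two-term} together imply Theorem~\ref{thm:main}, and in the exceptional regime $\delta<2\nu$ they can give more. For example, if $(n,d)=(5,6)$, then $b_3=13$ and $\Omega_{5,6}(13)=29$. Theorem~\ref{thm:two-term} with $i=2$ replaces this exponent by $28$, which is optimal.

\subsection{Proof ideas and outline}

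The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{LZ}. It derives quadratic inequalities for the numbers of pairs of flats with each intersection dimension, and computes the asymptotics of their coefficients. It then passes to a fixed-point system, which is evaluated by means of supersolutions. We replace all of these steps by one linear inequality. Unlike \cite{LZ}, we use characters, though only their orthogonality.

We write flats as graphs of matrices, and let $T_s$ count the ways to choose two of the matrices and an $s$-dimensional subspace on which they agree. The discrepancy is controlled by $T_1$. Orthogonality bounds $T_s$ by a term linear in $|\cL|$ plus a small multiple of $T_{s-1}$. In the other direction, trivial counting bounds both $T_{s-1}$ and $T_1$ in terms of $T_s$ and $|\cL|^2$. The first two bounds combine to estimate $T_s$, and the third then estimates $T_1$. A single value of $s$ is used, with no induction.

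Several ingredients come from earlier work. The reduction to intersecting pairs by Cauchy--Schwarz is the first step of \cite{LZ}, where it is traced to Thomason \cite{Tho}. Our use of transposition corresponds to the projective duality in \cite{LZ}. Fourier analysis on matrices, graded by rank, is due to Delsarte \cite{Del}; see \cite{EKL} for its use in intersection problems. Identity \eqref{eq:orth} below is the standard one behind the binomial-moment form of the rank-metric MacWilliams identities \cite{Del,GY}. Combining such moments so as to control their Fourier coefficients is in the spirit of Delsarte's linear programming method and of the Frankl--Wilson proof of the Erd\H{o}s--Ko--Rado theorem for vector spaces \cite{FW}. Bao, Chen, and Zhang \cite{BCZ} bound the moment that counts agreements on hyperplanes by a second-eigenvalue argument. Our contribution is to compare each moment with the preceding one and to absorb the resulting error.

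\subsection{Organization}

Section~\ref{sec:lower} records the sharpness of Theorem~\ref{thm:two-term} and is not used later. Section~\ref{sec:lemma} proves the inequality between $T_s$ and $T_{s-1}$, and Section~\ref{sec:pairs} turns it into a bound for pairs of matrices. Section~\ref{sec:incidences} proves Theorems~\ref{thm:haemers}--\ref{thm:main}. The last three sections rely on no result from the literature.

\section{Lower bounds}\label{sec:lower}

Let $\mathcal E_{n,d}(M)$ be the largest value of $|P|^{-1/2}\bigl(I(P,\cL)-q^{-d}|P|M\bigr)$ over nonempty $P$ and families $\cL$ of size $M$.

\begin{corollary}\label{cor:sharp}
If $i$ and $M$ are integers with $0\leq i<\nu$ and $q^{i\delta}\leq M\leq q^{(i+1)\delta}$, then
\[
 \mathcal E_{n,d}(M)\asymp q^{(i\delta+n-i)/2}M^{1/2}+q^{(n-i-1)/2}M.
\]
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:two-term}. The lower bound, under exactly these hypotheses, is \cite[Proposition~6]{LZ}. It comes from flats that contain a common flat when $d>n$, and from flats that lie in a common flat when $d\leq n$, together with unions of such families.
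\end{proof}

The order of $\mathcal E_{n,d}(M)$ is therefore known for all $1\leq M\leq q^{\nu\delta}$ whenever $d\geq2$. In \cite{LZ} this whole range was settled for $\delta\geq2\nu$. In particular, the gap between the upper and lower bounds in \cite[Figure~2]{LZ} closes at the lower bound.

\section{A lemma on sets of matrices}\label{sec:lemma}

Put $\theta_t=(q^{t+1}-1)/(q-1)$, the number of points of a projective $t$-flat. Let $\cX$ be a set of $M$ matrices over $\Fq$ with $h$ rows and $k$ columns. For a subspace $S\subseteq\Fq^k$ and an integer $0\leq s\leq k$, define
\[
 C(S)=\#\{(X,X')\in\cX^2: S\subseteq\ker(X-X')\},
 \qquad
 T_s=\sum_{\dim S=s}C(S).
\]
In particular, $T_0=M^2$ and $T_k=M$.

\begin{lemma}\label{lem:step}
For $1\leq s\leq k$,
\[
 T_s\leq q^{(k-s)h}M+q^{-h}\theta_{k-s}\,T_{s-1}.
\]
\end{lemma}

\begin{proof}
Fix a nontrivial additive character $\chi$ of $\Fq$. For an $h\times k$ matrix $Y$, let $\row Y\subseteq\Fq^k$ be its row space, and put
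\[
 W(Y)=\Bigl|\sum_{X\in\cX}\chi(X\cdot Y)\Bigr|^2\geq0,
\]
where $X\cdot Y$ is the entrywise dot product. The matrices $Y$ with $\row Y\subseteq S$ form a vector space of size $q^{h\dim S}$. The linear form $Y\mapsto(X-X')\cdot Y$ vanishes on this space exactly when $S\subseteq\ker(X-X')$. Expanding the square and using orthogonality therefore gives
\begin{equation}\label{eq:orth}
 \sum_{\row Y\subseteq S}W(Y)=q^{h\dim S}\,C(S).
\end{equation}
For $S=\Fq^k$, this says that $\sum_YW(Y)=q^{kh}M$.

Now let $\dim S=s$. A subspace of $S$ either equals $S$ or lies in a hyperplane $H$ of $S$. Since $W\geq0$, applying \eqref{eq:orth} to $S$ and to each $H$ gives
\[
 q^{sh}C(S)\leq\sum_{\row Y=S}W(Y)
 +q^{(s-1)h}\sum_{\substack{H\subset S\\ \dim H=s-1}}C(H).
\]
Sum over $S$. Each $Y$ occurs at most once, and each $H$ occurs $\theta_{k-s}$ times. Hence $q^{sh}T_s\leq q^{kh}M+q^{(s-1)h}\theta_{k-s}T_{s-1}$.
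\end{proof}

\section{Bounds for pairs of matrices}\label{sec:pairs}

We keep the notation of Section~\ref{sec:lemma}.

\begin{proposition}\label{prop:pairs}
For every integer $i$ with $0\leq i<k\leq h$,
\[
 \sum_{X,X'\in\cX}q^{-\rk(X-X')}\ll q^{i(h-1)}M+q^{-i-1}M^2.
\]
\end{proposition}

\begin{proof}
If $q=2$, the trivial bound $M^2\leq2^kq^{-i-1}M^2$ suffices, so assume $q\geq3$. Put $s=k-i$. Let $g_t(K)$ be the number of $t$-dimensional subspaces of a vector space $K$, so that $T_t=\sum_{X,X'}g_t(\ker(X-X'))$. For every $K$,
\begin{equation}\label{eq:cover}
 g_{s-1}(K)\leq\theta_{s-1}\,g_s(K)+1,
 \qquad
 |K|\leq q^s g_s(K)+q^{s-1}.
\end{equation}
Indeed, if $\dim K<s$, the last term of each bound suffices. If $\dim K\geq s$, the first term suffices, because every $(s-1)$-dimensional subspace and every vector of $K$ lies in an $s$-dimensional subspace of $K$.

Summing the first inequality in \eqref{eq:cover} over the kernels $K=\ker(X-X')$ gives $T_{s-1}\leq\theta_{s-1}T_s+M^2$. By Lemma~\ref{lem:step},
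\[
 T_s\leq q^{ih}M+q^{-h}\theta_i\theta_{s-1}\,T_s+q^{-h}\theta_iM^2.
\]
Since $\theta_t<q^{t+1}/(q-1)$ and $i+1\leq i+s\leq h$, we have
\[
 q^{-h}\theta_i\theta_{s-1}\leq\frac{q}{(q-1)^2}\leq\frac34,
 \qquad
 q^{-h}\theta_i\leq\frac1{q-1}\leq\frac2q.
\]
Moving the multiple of $T_s$ to the left, we obtain $T_s\leq4q^{ih}M+8q^{-1}M^2$.

Finally, $q^{-\rk(X-X')}=q^{-k}|\ker(X-X')|$, so the second inequality in \eqref{eq:cover} gives
\[
 \sum_{X,X'\in\cX}q^{-\rk(X-X')}
 \leq q^{-i}T_s+q^{-i-1}M^2
 \leq4q^{i(h-1)}M+9q^{-i-1}M^2.\qedhere
\]
\end{proof}

\section{Application to point--flat incidences}\label{sec:incidences}

\begin{proof}[Proof of Theorems~\ref{thm:haemers} and~\ref{thm:two-term}]
An $n$-flat is an $(n+1)$-dimensional subspace of $\Fq^{n+d+1}$, so it projects isomorphically onto some set of $n+1$ coordinates. Choosing such a set for each flat splits $\cL$ into at most $\binom{n+d+1}{n+1}$ classes. The quantity $I(P,\cL)-q^{-d}|P||\cL|$ is additive over the classes, and the claimed bounds increase with $|\cL|$, so it suffices to treat one class. After permuting coordinates, we may thus assume that $\cL$ consists of the graphs
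\[
 \ell_X=\{(v,Xv):v\in\Fq^{n+1}\},\qquad X\in\cX,
\]
where $\cX$ is a set of $M=|\cL|\leq q^{(n+1)d}$ matrices of size $d\times(n+1)$. Define $T_1$ for this set as in Section~\ref{sec:lemma}.

Let $\deg x$ be the number of flats of $\cL$ through the point $x$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
 \disc^2\leq|P|\,V,
 \qquad\text{where}\quad
 V=\sum_{x\in\PG(n+d,q)}\bigl(\deg x-q^{-d}M\bigr)^2.
\end{equation}
We have $\sum_x\deg x=\theta_nM$. Since $\ell_X\cap\ell_{X'}\cong\ker(X-X')$, we also have $\sum_x(\deg x)^2=T_1$. The number of points is $\theta_{n+d}\leq q^d(\theta_n+1)$. Expanding the square therefore gives
\begin{equation}\label{eq:var}
 V\leq T_1-q^{-d}(\theta_n-1)M^2.
\end{equation}

Lemma~\ref{lem:step} with $s=1$ reads $T_1\leq q^{nd}M+q^{-d}\theta_nM^2$. Hence $V\leq q^{nd}M+q^{-d}M^2\leq2q^{nd}M$, and \eqref{eq:cs} proves Theorem~\ref{thm:haemers}.

Transposition preserves rank, so Proposition~\ref{prop:pairs} applies with $(k,h)=(\nu+1,\delta)$, either to $\cX$ or to the set of its transposes. For $0\leq i\leq\nu$, it follows from \eqref{eq:var} and $\theta_t\leq2q^t$ that
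\[
 V\leq T_1=\sum_{X,X'\in\cX}\theta_{n-\rk(X-X')}
 \leq2q^n\sum_{X,X'\in\cX}q^{-\rk(X-X')}
 \ll q^{i\delta+n-i}M+q^{n-i-1}M^2.
\]
Now \eqref{eq:cs} proves Theorem~\ref{thm:two-term}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $F=F_{\nu,\delta}$. The choice $u=0$ in the definition of $b_j$ shows that $b_j\geq(\nu-j)\delta$ for all $j$.

If $\nu=0$, or if $\nu\geq1$ and $m\geq b_0$, then $F(m)\geq m+\nu\delta$. Since $\rho+\nu\delta=nd$, we get $\Omega_{n,d}(m)=m+nd$, and the claim is Theorem~\ref{thm:haemers}.

Otherwise $(m,F(m))$ lies on the path $A_jB_jA_{j-1}$ for some $1\leq j\leq\nu$. Put $i=\nu-j$. At the three vertices $(x,y)$ of this path, $y-2x$ takes the values $j$, $j-1$, $j-1$, and $y-x$ takes the values
\[
 b_j+j,\qquad b_j+w_j+j-1,\qquad b_{j-1}+j-1,
\]
each of which is at least $i\delta+j$. So $y\geq2x+j-1$ and $y\geq x+i\delta+j$ along the whole path. Since $\rho+j=n-i$,
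\[
 \rho+F(m)\geq\max\{m+i\delta+n-i,\ 2m+n-i-1\}.
\]
Theorem~\ref{thm:two-term} therefore bounds the discrepancy by a constant times $|P|^{1/2}q^{(\rho+F(m))/2}$. Theorem~\ref{thm:haemers} supplies the other term of the minimum defining $\Omega_{n,d}(m)$.
\end{proof}

\section*{Use of artificial intelligence}

This paper, including its proofs, was produced by an AI model.

\end{document}
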